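\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\olfX}{\overline{\fX}}
\newcommand{\olZ}{\overline Z}
\newcommand{\sm}{\smallsetminus}

\title{Simple foliated flows with degenerate leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the foliations of codimension one on closed manifolds that are preserved by a simple flow, assuming neither orientability nor transverse simplicity.
\end{abstract}

\maketitle
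\tableofcontents

\section{Introduction}

This paper determines when a codimension one foliation of a closed manifold is preserved by a flow whose fixed points and closed orbits are all simple. Such flows appear in Deninger's program \cite{Deninger}. The question was studied by \'Alvarez L\'opez, Kordyukov and Leichtnam \cite{ALKL}, in preparation for their trace formula \cite{ALKL-trace}. In dimension three, Kim, Morishita, Noda and Terashima \cite{KMNT} classified the foliated flows that are transverse to the leaves away from finitely many compact ones.

Throughout, $\FF$ is a smooth foliation of codimension one on a closed connected manifold $M$ of dimension $n\ge2$. Write $\fX(\FF)$ for the leafwise vector fields, and $\olfX(M,\FF)$ for the transverse vector fields. An element $\olZ\in\olfX(M,\FF)$ has the form $f(x)\partial_x$ in a transverse coordinate $x$, and is invariant by holonomy. A flow is \emph{foliated} if it sends leaves to leaves. Its generator $Z$ then induces some $\olZ$, whose zero set is the union of the \emph{preserved} leaves. A preserved leaf is \emph{transversely simple} if $f'\ne0$ on it, and the flow is called transversely simple if all of its preserved leaves are so.

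For transversely oriented $\FF$, \cite[Theorem~1.1]{ALKL} lists the foliations with a transversely simple flow. They are the bundles over $S^1$, the minimal $\R$-Lie foliations, and certain transversely affine or projective foliations, up to changes of the differentiable structure. The same list is asserted there for simple flows, because simplicity is taken to imply transverse simplicity (see also \cite[Section~4.1.3]{ALKL-trace}). That implication holds at a preserved leaf containing a fixed point, but not in general. For instance, the geodesic flow of a closed hyperbolic surface is simple and preserves every leaf of its weak stable foliation, which is not in the list. The trace formula of \cite{ALKL-trace} assumes transverse simplicity, and is not affected.

The general answer is expressed with the \emph{degenerate set}
\[
K=\{\,p\in M\mid\text{every $\olZ\in\olfX(M,\FF)$ has zero $1$-jet at $p$}\,\}\;,
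\]
which is compact and saturated. One more notion is needed if $n=3$. Let $V\in\fX(\FF)$ have no zeros in $K$. A simple loop in an orientable leaf of $K$ is \emph{adapted} to $V$ if its linear holonomy is positive and different from $1$, and $V$ has winding number zero along it. Let $K_V$ be the union of the leaves of $K$ whose closure contains a minimal set with an adapted loop. It depends only on the homotopy class of $V$ over $K$.

Our main result is contained in Theorem~\ref{t: equivalences}.

\begin{thm}\label{t: main}
$\FF$ admits a simple foliated flow if and only if one of the following holds:
\begin{enumerate}[(i)]
\item\label{i: high} $n\ge4$, and $T\FF$ has a nowhere zero section over $K$.
\item\label{i: three} $n=3$, and there is some $V\in\fX(\FF)$ without zeros in $K$ whose non-simple closed orbits in $K$ all meet some compact subset of $K_V$.
\item\label{i: two} $n=2$, $T\FF$ is orientable over $K$, and every compact leaf in $K$ has non-trivial linear holonomy.
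\end{enumerate}
\end{thm}

The set $K$ is described by the next theorem. Let the group $\R^\times$ of homotheties act on $S^1_\infty=\R\cup\{\infty\}$. Call a foliation \emph{elementary} if it is obtained from a transversely $(\R^\times,S^1_\infty)$-foliation by transverse power changes of the differentiable structure around the leaves over $0$ and $\infty$, these leaves being compact (Section~\ref{ss: transverse}).

\begin{thm}\label{t: K}
\begin{enumerate}[(i)]
\item\label{i: frontier} The frontier of $K$ is a union of compact leaves, and the metric completion of each component of $M\sm K$ is a compact manifold.
\item\label{i: elementary} $\FF$ is elementary on $M\sm K$.
\item\label{i: K empty} $K=\emptyset$ if and only if $\FF$ has a transversely simple foliated flow, if and only if $\FF$ is elementary.
\end{enumerate}
\end{thm}

Thus the list of \cite{ALKL} is the case $K=\emptyset$, and~(\ref{i: K empty}) extends it to foliations with no transverse orientation. At the other extreme, $K=M$ means $\olfX(M,\FF)=0$. If $\FF$ has no compact leaves, then $K=M$ unless $\FF$ is a minimal $\R$-Lie foliation.

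In the case~(\ref{i: high}) of Theorem~\ref{t: main}, the condition can be computed. Let $e$ denote the Euler class, $\sigma$ the signature, and $k(M)=\sum_i\dim H^{2i}(M;\R)$ mod $2$.

\begin{cor}\label{c: classes}
Let $n\ge4$, with $M$ oriented and $\FF$ transversely oriented. If $\olfX(M,\FF)\ne0$, then a simple foliated flow exists if and only if $e(T\FF)$ vanishes on some neighborhood of $K$, which is automatic for even $n$. If $\olfX(M,\FF)=0$, then the necessary and sufficient condition is the following:
\[
\begin{array}{ll}
n=4: & M\ \text{has an almost complex structure};\\
n\equiv0\bmod4,\ n\ge8: & \sigma(M)\equiv0\bmod4;\\
n\equiv1\bmod4: & e(T\FF)=0\ \text{and}\ k(M)=0;\\
n\equiv2\bmod4: & \text{no condition};\\
n\equiv3\bmod4: & e(T\FF)=0.
\end{array}
\]
\end{cor}

In particular, every transversely oriented foliation of codimension one on a closed oriented manifold of dimension $6,10,14,\dots$ has a simple foliated flow.

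In the case~(\ref{i: three}), a nowhere zero section over $K$ is not enough: some Reeb foliations of $S^3$ have a simple foliated flow and others do not (Example~\ref{ex: Reeb}). When $K_V=K$, the requirement on closed orbits is void. This leads to the following criteria.

\begin{cor}\label{c: three}
Let $n=3$, with $M$ oriented and $\FF$ transversely oriented.
\begin{enumerate}[(i)]
\item\label{i: tori} Suppose that each minimal set in $K$ is a compact leaf with non-trivial linear holonomy. Then a simple foliated flow exists if and only if some $V\in\fX(\FF)$ without zeros in $K$ has an adapted loop in each of these leaves.
\item\label{i: minimal} Let $\FF$ be minimal, with non-trivial linear holonomy. Suppose that some leaf without holonomy has positive genus, or that every simple loop with trivial linear holonomy has trivial holonomy. Then a simple foliated flow exists if and only if $e(T\FF)=0$.
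\end{enumerate}
\end{cor}

In general, Theorem~\ref{t: main}~(\ref{i: three}) retains a dynamical condition on $V$ near $K\sm K_V$, and we have not reduced it to a homotopical one. In particular, we do not know whether the two alternative hypotheses of Corollary~\ref{c: three}~(\ref{i: minimal}) can be dropped.

Several tools come from earlier work. The projective charts of Section~\ref{s: K} and the rescaling of Kupka--Smale fields in Section~\ref{s: reduction} follow \cite{ALKL}. The distortion estimate of Section~\ref{s: K} is modeled on Kopell's lemma \cite{Kopell}. For $n\ge4$, closed orbits are removed with the leafwise plugs of Peralta-Salas, del Pino and Presas \cite{PPP}, who also showed that this can be impossible for $n=3$. For $n=3$, we build a version of Wilson's plug \cite{Wilson} tangent to $\FF$ along an adapted loop, and carry its effect along ribbons. Ribbons issuing from loops with holonomy are familiar from the approximation of foliations by contact structures \cite{ET,KR}. Buckminster and Rosevear \cite{BR} insert plugs along loops with attracting holonomy, for flows transverse to a foliation.

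\section{Preliminaries}\label{s: prelim}

\subsection{Simple flows}\label{ss: flows}

We use the definitions of \cite{ALKL}. A zero of a vector field is \emph{simple} if the linearization there is invertible. A closed orbit is \emph{simple} if $1$ is not an eigenvalue of its linearized first return map. They are \emph{generic} if they are hyperbolic. For closed orbits, neither property changes when the field is multiplied by a positive function.

By the Kupka--Smale theorem \cite[Chapter~3]{PM}, the fields with only generic zeros and closed orbits are $C^\infty$ dense on any closed manifold. Such a field has countably many closed orbits.

\subsection{Transverse vector fields}\label{ss: transverse}

Fix a line bundle complementary to $T\FF$, and view $\olfX(M,\FF)$ as a closed space of its smooth sections. The generators of foliated flows are then the fields $Z=\olZ+V$, with $\olZ\in\olfX(M,\FF)$ and $V\in\fX(\FF)$.

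Given $\olZ$, locally equal to $f(x)\partial_x$, define the saturated sets
\[
M^0=\{f=0\}\;,\quad M^1=M\sm M^0\;,\quad K(\olZ)=\{f=f'=0\}\;.
\]
So $K=\bigcap_{\olZ}K(\olZ)$. On a leaf $L\subset M^0$, the number $\varkappa_L=f'$ is constant and independent of the chart. Along an orbit segment of duration $t$ in $L$, the flow of $Z$ acts on $N\FF=TM/T\FF$ as $e^{\varkappa_Lt}$ times the linear holonomy. This is clear in each foliated chart.

The leaves in $M^1$ have no holonomy. If $\varkappa_L\ne0$, there are transverse coordinates along $L$ with $\olZ=\varkappa_Lx\partial_x$ \cite{ALKL}. Their changes commute with the maps $x\mapsto e^tx$, and so they are homotheties. If moreover $L$ is compact, they identify a tubular neighborhood of $L$ with a neighborhood of the zero section in a flat line bundle. The \emph{transverse power change} of exponent $\alpha>0$ replaces the fiber coordinate $x$ with $x|x|^{\alpha-1}$ in the smooth atlas \cite{ALKL}. After it, $\olZ$ is still smooth, and $\varkappa_L$ is multiplied by $\alpha$.

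\subsection{Compact leaves and open saturated sets}\label{ss: compact}

Two classical facts are used, for transversely oriented $\FF$. The union of the compact leaves is closed (Haefliger, \cite[Section~6.1]{CC}). The metric completion of a connected open saturated set has finitely many boundary leaves, and it is compact if they are compact (Dippolito, \cite[Section~5.2]{CC}). Both extend to any $\FF$ by passing to a double cover.

\subsection{Leafwise plugs}

The following is \cite[Proposition~2]{PPP}, applied with the parametric Wilson and Kuperberg plugs of \cite[Section~3]{PPP}.

\begin{thm}[Peralta-Salas, del Pino, Presas]\label{t: PPP}
Let $N$ be a compact manifold, possibly with boundary, with a foliation of dimension $\ge3$ and a nowhere zero leafwise field $V$. For any open neighborhood $B$ of $\partial N$, there is a nowhere zero leafwise field, equal to $V$ near $\partial N$, whose closed orbits are contained in $B$.
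\end{thm}

\subsection{Winding numbers}\label{ss: winding}

Let $V$ be a nowhere zero field on an oriented surface. The \emph{winding number} $w(\gamma)$ of an oriented simple loop $\gamma$ is the number of turns of its tangent relative to $V$. It is invariant by isotopies of $\gamma$ and homotopies of $V$. By the Poincar\'e--Hopf theorem, the winding numbers of the oriented boundary components of a compact subsurface $P$ add up to $\chi(P)$.

A surface of positive genus contains a simple loop with $w=0$. Indeed, let $a$ and $b$ be simple loops that cross once. The two smoothings of the crossing are simple loops with winding numbers $w(a)\pm w(b)$, and each of them crosses $b$ once after an isotopy. Now apply Euclid's algorithm.

\subsection{Pairs of vector fields}\label{ss: pairs}

Let $M$ be oriented. For even $n$, the integral Stiefel--Whitney class $W_{n-1}(M)$ vanishes \cite{Massey}.

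Two vector fields that are independent off a finite set have an index in $\pi_{n-1}(V_{n,2})$, where $V_{n,2}$ is the Stiefel manifold. For $n\ge5$, it does not depend on the fields, and it is computed in \cite{Thomas,AD}. When $\chi(M)=0$, the result is as follows. The index is always zero if $n\equiv2,3\bmod4$. If $n\equiv0\bmod4$, it is zero just when $4$ divides $\sigma(M)$. If $n\equiv1\bmod4$, it is zero just when $k(M)=0$.

\section{The degenerate set}\label{s: K}

\begin{prop}\label{p: frontier}
For any $\olZ\in\olfX(M,\FF)$, the frontier of $M^1$ is a union of compact leaves.
\end{prop}

\begin{proof}
Passing to a double cover, assume that $\FF$ is transversely oriented. Take a finite regular foliated atlas, and a slight enlargement of it. Let $\Sigma\subset\Sigma'$ be their transversals, which are finite disjoint unions of bounded intervals, and write $\olZ=f\partial_x$ on $\Sigma'$. There are $\delta,C>0$ such that $|f''|\le C$ on the $\delta$-neighborhood of $\Sigma$, and each elementary holonomy transformation $h$ of $\Sigma$ extends, as a holonomy map of $\Sigma'$, to the $\delta$-neighborhood of its domain, with $|(\log h')'|\le C$.

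Every frontier point of $\{f\ne0\}$ is a limit of endpoints of components of this set. By Section~\ref{ss: compact}, it is enough to show that a leaf $L$ through such an endpoint, say a left one, is compact. By invariance, every point of $L\cap\Sigma$ is a left endpoint of a component.

Suppose that $L$ is not compact. Its plaques form an infinite, connected, locally finite graph, so there is an infinite chain of distinct plaques. They give distinct points $x_0,x_1,\dots$ of $\Sigma$. The components $I_j$ of $\{f\ne0\}$ with left endpoints $x_j$ are disjoint, and hence $\sum_j|I_j|<\infty$. After dropping finitely many terms, $|I_j|<\delta$ for all $j$. Then $f$ vanishes at both ends of $I_j$, so that
\begin{equation}\label{e: quadratic}
|f|\le C|I_j|^2\quad\text{on } I_j\;.
\end{equation}

The elementary transformation sending $x_j$ to $x_{j+1}$ preserves $\olZ$, and therefore maps $I_j$ onto $I_{j+1}$. Let $g_j:I_0\to I_j$ be the composition of the first $j$ of them. By the chain rule,
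\[
g_j'(x)/g_j'(x')\le C_1:=\exp\Big(C\sum_i|I_i|\Big)\quad(x,x'\in I_0)\;.
\]
So $g_j'\ge|I_j|/(C_1|I_0|)$. Since $f(g_j(x))=g_j'(x)f(x)$, it follows from~\eqref{e: quadratic} that $|f(x)|\le CC_1|I_0|\,|I_j|$ for $x\in I_0$. Letting $j\to\infty$, we get $f=0$ on $I_0$, a contradiction.
\end{proof}

A leaf $L\subset M^0$ with $\varkappa_L\ne0$ lies in the frontier of $M^1$. So it is compact, and it has a neighborhood meeting $M^0$ only in $L$. There are countably many such leaves.

\begin{prop}\label{p: generic}
There is some $\olZ\in\olfX(M,\FF)$ with $K(\olZ)=K$.
\end{prop}

\begin{proof}
Let $p\notin K$, and take a transverse field $\overline Y=g\partial_x$ with non-zero $1$-jet at $p$. Let $J$ be a compact transversal with $p$ in its interior, so short that $g\ne0$ on $J\sm\{p\}$. The fields $\olZ$ with $K(\olZ)\cap J=\emptyset$ form an open subset of the Fr\'echet space $\olfX(M,\FF)$.

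This subset is dense. Indeed, let $\olZ=f\partial_x$ be arbitrary. If $f-tg$ has a degenerate zero in $J\sm\{p\}$, then $t$ is a critical value of $f/g$. It has a degenerate zero at $p$ for at most one $t$. By Sard's theorem, $\olZ-t\overline Y$ belongs to the subset for almost all $t$.

The saturations of countably many such transversals cover $M\sm K$, and Baire's theorem concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: K}]
Take $\olZ$ with $K(\olZ)=K$. Then $M^1$ is dense in $M\sm K$, and so the frontier of $K$ is contained in that of $M^1$. Thus~(\ref{i: frontier}) follows from Proposition~\ref{p: frontier} and Section~\ref{ss: compact}.

The leaves of $M^0\sm K$ are compact, and form a locally finite family in $M\sm K$. Make the power change of exponent $1/|\varkappa_L|$ around each of them, so that $\olZ=\pm x\partial_x$ there. Use the transverse coordinate $u=x^{\pm1}\in S^1_\infty$, with the same sign. On $M^1$, use $u=e^t$, where $t$ is a local coordinate with $\olZ=\partial_t$. In all of these charts, $\olZ=u\partial_u$. A local diffeomorphism of $S^1_\infty$ preserving $u\partial_u$ is locally a homothety. This proves~(\ref{i: elementary}).

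Conversely, $u\partial_u$ defines a transverse field with simple zeros on any transversely $(\R^\times,S^1_\infty)$-foliation, and power changes keep this property. So an elementary foliation has a transversely simple flow, which forces $K=\emptyset$. With~(\ref{i: elementary}), this gives~(\ref{i: K empty}).
\end{proof}

In particular, a leaf outside $K$ either has no holonomy, or is compact with a holonomy group of homotheties.

\section{Reduction to the degenerate set}\label{s: reduction}

\begin{lem}\label{l: jet}
Let $Z=\olZ+V$. Then $Z$ and $V$ have the same zeros and closed orbits in $K(\olZ)$, with the same linearizations. None of these zeros is simple.
\end{lem}

\begin{proof}
The two fields have the same $1$-jet along the saturated set $K(\olZ)$. At a zero $p$ of $V$, the linearization of $V$ has image in $T_p\FF$.
\end{proof}

\begin{prop}\label{p: KS}
Given $\olZ$ and $V$, there is some $V'\in\fX(\FF)$ such that $V'-V$ is flat on $K(\olZ)$, and all zeros and closed orbits of $\olZ+V'$ outside $K(\olZ)$ are generic.
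\end{prop}

\begin{proof}
We first treat the leaves $L_1,L_2,\dots$ of $M^0\sm K(\olZ)$. Let $L=L_i$. Approximate $V|_L$ by a field $Y$ on $L$ whose zeros and closed orbits are generic, and consider $sY$ for a constant $s$ close to $1$. Suppose that a lift of $\olZ$ restricts to $sY$ on $L$. At a zero in $L$, the additional normal eigenvalue is $\varkappa_L\ne0$. If $c$ is a closed orbit of $Y$ with period $\ell$ and linear holonomy $a_c$, its additional normal multiplier is $a_ce^{\varkappa_L\ell/s}$. Apart from countably many values of $s$, none of these multipliers has modulus $1$.

Fix such an $s$, and extend $sY-V|_L$ to a leafwise field $Y_i$ whose support meets $M^0$ only in $L_i$. We can arrange that $\|Y_i\|_{C^i}\le2^{-i}$. Then $\sum_iY_i$ is smooth and flat on $K(\olZ)$. The zeros and closed orbits of $Z:=\olZ+V+\sum_iY_i$ in the leaves $L_i$ are generic.

Now we treat $M^1$, where no lift of $\olZ$ has zeros. Let $\EE$ be the Fr\'echet space of leafwise fields that are flat on $M^0$. For compact $C\subset M^1$ and $\tau>0$, let $\EE_{C,\tau}$ consist of those $Y\in\EE$ such that all closed orbits of $Z+Y$ contained in $C$, with period $\le\tau$, are generic. This set is open, since a limit of non-generic closed orbits in $C$ of bounded period is again non-generic.

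To see that it is dense, let $Y\in\EE$ and $Z_1=Z+Y$. Take a field $E$ on $M$, close to $Z_1$, whose closed orbits are generic. Let $\lambda$ be a fixed function with compact support in $M^1$, equal to $1$ near $C$, and put $E'=Z_1+\lambda(E-Z_1)$. There is a positive function $\rho$, close to $1$ and equal to $1$ outside the support of $\lambda$, such that $\rho E'$ projects to $\olZ$ in $N\FF$. Then $\rho E'-Z$ is close to $Y$, and it belongs to $\EE_{C,\tau}$ because $\rho E'=\rho E$ near $C$.

By Baire's theorem, some $Y\in\EE$ makes all closed orbits of $Z+Y$ in $M^1$ generic. Take $V'=V+\sum_iY_i+Y$.
\end{proof}

\section{Case of dimension three}\label{s: three}

Here $n=3$, and $V\in\fX(\FF)$ has no zeros on an open set $\Omega\supset K$. All constructions take place in $\Omega$, and every modification of $V$ is leafwise and has no zeros in $\Omega$. A closed orbit is called \emph{bad} if it is not simple.

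\subsection{Ribbons and lassos}

A \emph{ribbon} is an embedded rectangle $R\equiv[0,1]\times I$ transverse to $\FF$, with every segment $[0,1]\times\{u\}$ contained in a leaf. Its \emph{base} is $\{0\}\times I$. A \emph{tip} is a subrectangle $[s_0,1]\times I$ transverse to $V$.

For $\mu>0$, let
\[
A=(\R/\Z)_\theta\times[-1,1]_z\;,\quad W=\partial_\theta-\mu z\partial_z\;.
\]
A \emph{lasso} is an embedded surface $S=A\cup R$ with the following properties. The copy of $A$ is transverse to $\FF$ and to $V$, and $W$ is tangent to $\FF$. The ribbon $R$ is attached smoothly along its base to $\partial A$. We extend $W$ over $R$, tangent to the segments and pointing to the base. Then $S$ is forward invariant by $W$, and $\{z=0\}$ is the only closed orbit of $W$.

Consider a foliated chart $(s,y,u)$ with plaques $u=\text{const}$ and $V=\partial_y$. A \emph{fold} of $R$ is a compact box $Q=Q_0\times I$ in such a chart with $R\cap Q=c\times I$, where $c$ is a U-shaped curve. Precisely, $c$ consists of a \emph{first segment} $\{y=0,\ s\le0\}$, a \emph{second segment} $\{y=b,\ s\le0\}$ with $b\ne0$, and a convex arc in $\{s\ge0\}$ joining them. The first segment is the one nearer to the base. A ribbon with a tip is \emph{standard} if it is transverse to $V$ outside finitely many disjoint folds, which avoid the base and the tip. For a \emph{standard lasso}, the folds must also avoid $A$.

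Any embedded path in a leaf, transverse to $V$ near its ends, can be perturbed to a segment of a narrow standard ribbon with small folds. Indeed, make its tangencies with $V$ quadratic, give it the above shape in a small flow box around each of them, and extend it to nearby leaves.

\subsection{Plugs along lassos}

\begin{lem}\label{l: plug}
Let $S$ be a lasso transverse to $V$. Then $V$ can be modified on an arbitrarily small compact neighborhood $P$ of $S$, so that every bad orbit of the new field leaves $P$, and agrees outside $P$ with a bad orbit of $V$ disjoint from $S$.
\end{lem}

\begin{proof}
Let $S'$ be a slightly larger lasso, transverse to $V$, with $S$ in its interior. For small $\epsilon>0$, the flow of $V$ gives a box $P\equiv S'\times[-\epsilon,\epsilon]_y$, where $V=\partial_y$ and $T\FF$ is spanned by $W$ and $\partial_y$. Let $\lambda:S'\to[0,1]$ be equal to $1$ near $S$ and to $0$ near $\partial S'$. Choose functions $f(y)$ and $g(y)$ as follows:
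\begin{itemize}
\item $g$ is even, $g(0)>0$, and $g=1$ near $\pm\epsilon$. Its only positive zeros are two simple ones, $y_1<y_2$.
\item $f$ is odd, $f\le0$ on $[0,\epsilon]$, $f<0$ on $[y_1,y_2]$, and $f=0$ near $\pm\epsilon$.
\end{itemize}
On $P$, replace $V$ with
\begin{equation}\label{e: plug}
V'=\lambda fW+(1-\lambda+\lambda g)\,\partial_y\;.
\end{equation}
If the second coefficient vanishes, then $\lambda>0$ and $g\le0$, and so the first one does not. Thus $V'$ has no zeros.

Orbits cross $\{y=0\}$ only upwards. So a closed orbit inside $P$ stays in one half, where its projection to $S'$ moves monotonically along an orbit of $W$. This projection is not constant, and hence it is the circle $\{z=0\}$. Over this circle, the closed orbits are the four circles where $g=0$. They are generic because $\mu\ne0$ and the zeros of $g$ are simple.

An orbit entering $P$ at $(p,-\epsilon)$ can leave only through the top, after crossing $\{y=0\}$. The reflection $y\mapsto-y$ sends $V'$ to $-V'$, and therefore the exit point is $(p,\epsilon)$. The points $p$ whose orbit exits form an open set. None of them is in $S$, since the orbit of such a point stays in $S\times[-\epsilon,-y_2)$. So every closed orbit of $V'$ not contained in $P$ agrees outside $P$ with a closed orbit of $V$ that avoids $S$, and both have the same return map.
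\end{proof}

\begin{lem}\label{l: folds}
Let $S$ be a standard lasso with tip $D$, and let $N$ be an open neighborhood of $S$ and its folds. Then $V$ can be modified on a compact subset of $N$, so that every bad orbit of the new field agrees outside $N$ with a bad orbit of $V$ that lies in the same leaf and avoids $D$.
\end{lem}

\begin{proof}
Use induction on the number of folds. If there are none, apply Lemma~\ref{l: plug}. Otherwise, let $Q$ be the fold nearest to the base. Let $S_0$ be the part of $S$ from the annulus to the end of the first segment of $Q$. It is a lasso transverse to $V$. Apply Lemma~\ref{l: plug} to $S_0$, obtaining a field $V_1$. Take $P\subset N$ so small that it misses the other folds, and the part $R_1$ of the ribbon from the second segment on.

We can assume that $W=-\partial_s$ in $Q$. By~\eqref{e: plug}, there is some $\delta>0$ such that
\[
V_1=-f(y)\,\partial_s+g(y)\,\partial_y\quad\text{on } Q\cap\{s\le\delta\}\;,
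\]
where $f=0$ and $g=1$ for $|y|\ge\epsilon$. By the symmetry of the plug, we can suppose that $b>\epsilon$.

Fix $a\in(y_1,y_2)$. Join the segment $\{y=a,\ s\le0\}$ smoothly to the second segment by an arc $(s(t),y(t))$ in $\{0\le s\le\delta\}$ that turns around at the height $y_2$. This means that $y'\ge0$, that $s'>0$ where $y<y_2$, that $s'<0$ where $y>y_2$, and that $y'>0$ where $y=y_2$. The determinant of its tangent and $V_1$ is
\[
s'g+y'f<0\;,
\]
so the arc is transverse to $V_1$. The surface $S_0\times\{a\}\subset P$ is also transverse to $V_1$, since $g(a)\ne0$.

Therefore $S_0\times\{a\}$, the product of the arc with $I$, and $R_1$ form a standard lasso in $N$ for $V_1$. It has the same tip and one fold less. Apply the induction hypothesis to it. Since $P\cap D=\emptyset$, the conclusion relative to $V_1$ gives the conclusion relative to $V$.
\end{proof}

\subsection{Removal of the bad orbits}

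\begin{prop}\label{p: three}
Suppose that a compact set $X\subset K_V$ meets all bad orbits of $V$ in $K$. Then $V$ can be modified so that it has no bad orbits in $K$.
\end{prop}

\begin{proof}
\emph{Step 1: normal form around the adapted loops.} Orient an adapted loop $\gamma$ so that its holonomy is a contraction, and linearize this contraction \cite{Sternberg}. We get a neighborhood $T_\gamma\equiv A\times[-1,1]_y$ of $\gamma=\{z=y=0\}$, where $W$ and $\partial_y$ span $T\FF$. A leaf meets $T_\gamma$ just when its closure contains $\gamma$, and these leaves form an open set. So there are finitely many adapted loops, lying in different minimal sets, such that the saturation $O$ of $T:=\bigcup_\gamma T_\gamma$ contains $X$. We take the sets $T_\gamma$ disjoint.

Since the winding numbers are zero, a homotopy with compact support in $O$ makes $V=\partial_y$ near $T$. Suppose that one of the chosen minimal sets is a compact leaf $L$. Then $L$ is a torus, and $(\theta,y)$ extend to coordinates $L\equiv\R/\Z\times\R/4\Z$. Nowhere zero fields on $L$ are classified up to homotopy by their degrees along the two factors. So we can also arrange that
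\[
V|_L=\cos\psi(y)\,\partial_\theta+\sin\psi(y)\,\partial_y\;,
\]
where $\psi:\R/4\Z\to\R/2\pi\Z$ is transverse to $\{0,\pi\}$ and meets this set.

The chain recurrent set of $V|_L$ consists of the circles where $\sin\psi=0$. They are parallel to $\gamma$, and hence generic in $M$. Some compact neighborhood $N_L\subset O$ of $L$ contains no other closed orbit. Otherwise, a Hausdorff limit of other closed orbits would be a connected chain recurrent set of $V|_L$, and so one of these circles. But a generic closed orbit is isolated.

Let $E$ be the union of the sets $\partial A\times(-1,1)\subset T_\gamma$, and let $O_E$ be its saturation, which is open. For any leaf $L\subset O$, the set $L\cap T$ consists of closed half-strips starting at $\overline E$, together with the annulus $\{z=0\}$ if $L$ contains a chosen loop $\gamma$. In that case, suppose that $L$ is not compact. Then each component of the complement of the annulus is unbounded, because $\gamma$ has non-trivial linear holonomy and so cannot bound a compact subsurface. By minimality, each component accumulates on $\gamma$, and hence contains half-strips. Thus $O\sm O_E$ is the union of the above tori.

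Every bad orbit in $K$ meets $X$ or the support of the homotopy. If it meets some $N_L$, it also meets $\partial N_L$. So a compact subset $X'$ of $K\cap O_E$ meets all of them. As every orbit leaves $T$, we can move $X'$ piecewise along the flow, and assume that $X'\cap T=\emptyset$.

\emph{Step 2: a cross-section.} There is a finite disjoint union $D\subset O_E\sm T$ of ribbons transverse to $V$ that meets every orbit through $X'$. To construct it, cover $X'$ with finitely many compact foliated flow boxes in $O_E\sm T$, and treat them in turn. Each orbit segment of a box has a point outside the ribbons chosen earlier. Through this point, take a small ribbon in a level of the flow coordinate, disjoint from the earlier ribbons. Finitely many of these meet all segments of the box, and a small perturbation puts them at different levels.

\emph{Step 3: disjoint ribbons from $E$ to the cross-section.} Let $c$ be a segment of $D$ in a leaf $L\subset K$. The segments of $D$ in $L$ and the half-strips of $L\cap T$ form a locally finite family of disjoint closed sets, which do not separate. By Step~1, there is an embedded path in $L$ that starts at $E$, ends with $c$, and meets $T\cup D$ nowhere else. We make it leave $T$ with $y$ constant, and reach $c$ along a slight prolongation of $D$. Thicken it to a ribbon whose base lies in a level of $y$ in $E$, and whose tip is a neighborhood of $c$ in $D$.

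The tips of finitely many such ribbons, $R_1,\dots,R_m$, cover $D\cap K$. Near $D$, push them along $V$ by different small times. Near $T$, move them to different levels of $y$. Now no ribbon meets the tip or the base of another one, and each of them meets $T$ only in its base.

Suppose that $R_1,\dots,R_{k-1}$ are pairwise disjoint. They miss a short collar of the base of $R_k$. Take a leafwise field, tangent to $R_k$ and pointing away from the base, which vanishes on $R_k$ only in a shorter collar. Choose its support in a thin neighborhood of $R_k$, away from $T$ and from the other tips. For a large time, its flow $\Phi$ has the property that $\Phi^{-1}(R_k)$ lies in the first collar. Replace $R_j$ with $\Phi(R_j)$ for $j<k$. This keeps all tips and bases, and makes $R_1,\dots,R_k$ disjoint. By induction, all ribbons become disjoint.

\emph{Step 4: standard lassos.} Thicken the ribbons to disjoint products $R_j\times[-1,1]$. Take the second factor tangent to $\FF$, and tangent to $V$ near the base and on the tip. Write $R_j\equiv[0,1]\times I$. For each $u\in I$, each open half of the product contains a standard ribbon over a neighborhood of $u$, which is horizontal near the base and over the tip.

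Cover $I$ with finitely many compact intervals subordinate to these neighborhoods, such that only consecutive intervals meet. Use the upper half for the even intervals, and the lower half for the odd ones. Perturb all bases to different levels of $y$, and attach the corresponding annuli $A\times\{y\}\subset T$. We get finitely many standard lassos, which are pairwise disjoint together with their folds. Every bad orbit in $K$ meets one of their tips.

Finally, apply Lemma~\ref{l: folds} to the lassos one after another, using disjoint neighborhoods. After each application, every bad orbit in $K$ meets the tip of a lasso not yet used. At the end, no bad orbit remains in $K$.
\end{proof}

\subsection{Existence of adapted loops}

\begin{lem}\label{l: band}
Let $M$ be oriented, and let $\FF$ be transversely oriented and minimal, with non-trivial linear holonomy. Suppose that $V$ has no zeros, and that some simple loop $\beta$ in a leaf has trivial holonomy and $w(\beta)=0$. Then $V$ has an adapted loop.
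\end{lem}

\begin{proof}
The loop $\beta$ lifts to all nearby leaves, giving simple loops of bounded length with the same two properties. By minimality, there is some $r$ such that every leafwise ball of radius $r$ meets one of these copies.

The first homology of a leaf is generated by simple loops. So there is a simple loop $\gamma$ with non-trivial linear holonomy, in some leaf $L$. As in Step~1 above, each side of $\gamma$ lies in an unbounded component of $L\sm\gamma$, which therefore contains a copy $\beta'$ of $\beta$.

Join $\gamma$ to $\beta'$ by an arc starting on a chosen side of $\gamma$. A neighborhood of this arc and the two loops contains a pair of pants bounded by $\gamma$, $\beta'$ and a third simple loop $\gamma'$. Oriented like $\gamma$, the loop $\gamma'$ has the same linear holonomy. By Section~\ref{ss: winding}, $w(\gamma')=w(\gamma)+1$ for the left side, and $w(\gamma')=w(\gamma)-1$ for the right side. Repeating this operation, we reach winding number zero.
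\end{proof}

\section{Existence of simple foliated flows}\label{s: existence}

\subsection{The criterion}

\begin{thm}\label{t: equivalences}
The following conditions on $\FF$ are equivalent:
\begin{enumerate}[(a)]
\item\label{i: a} There is a simple foliated flow.
\item\label{i: b} There is a simple foliated flow whose preserved leaves outside $K$ are transversely simple.
\item\label{i: c} There is some $V\in\fX(\FF)$ with no zeros in $K$, whose closed orbits in $K$ are simple.
\item\label{i: d} One of the conditions of Theorem~\ref{t: main} holds.
\end{enumerate}
For $n\ge4$, the flow can be chosen so that all of its fixed points and closed orbits are generic.
\end{thm}

\begin{proof}
Clearly,~(\ref{i: b}) implies~(\ref{i: a}). Since $K\subset K(\olZ)$ for all $\olZ$, Lemma~\ref{l: jet} shows that~(\ref{i: a}) implies~(\ref{i: c}). Given $V$ as in~(\ref{i: c}), take $\olZ$ from Proposition~\ref{p: generic}, and $V'$ from Proposition~\ref{p: KS}. By Lemma~\ref{l: jet}, the flow of $\olZ+V'$ satisfies~(\ref{i: b}).

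It remains to compare~(\ref{i: c}) and~(\ref{i: d}). For $n=2$, a field without zeros in $K$ exists just when $T\FF$ is orientable over $K$. Its closed orbits in $K$ are the compact leaves there, and their return maps are the holonomy maps. So the two conditions agree.

For $n\ge3$, it is obvious that~(\ref{i: c}) implies~(\ref{i: d}). For $n=3$, the converse is Proposition~\ref{p: three}. For $n\ge4$, a nowhere zero section over $K$ gives some $V\in\fX(\FF)$ without zeros on a compact neighborhood $N$ of $K$ with smooth boundary. Theorem~\ref{t: PPP}, with $B=N\sm K$, removes all closed orbits in $K$. This gives~(\ref{i: c}) and the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c: classes}]
Suppose that $\olfX(M,\FF)\ne0$, so that $K\ne M$. Then $K$ has arbitrarily small compact neighborhoods that are manifolds with no closed component. They have the homotopy type of complexes of dimension $\le n-1$, over which the Euler class is the only obstruction to a nowhere zero section of $T\FF$. For even $n$, the rank of $T\FF$ is odd, and hence $e(T\FF)=W_{n-1}(T\FF)=W_{n-1}(M)=0$.

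Now let $K=M$, and fix a field $Y$ transverse to $\FF$. In particular, $\chi(M)=0$. Suppose that $n=4$. A nowhere zero $V\in\fX(\FF)$ splits $TM$ into two oriented plane bundles, one spanned by $Y$ and $V$, and this gives an almost complex structure. Conversely, given such a structure $J$, the projection of $JY$ to $T\FF$ along $Y$ has no zeros.

Let $n\ge5$. The condition $e(T\FF)=0$ is necessary. If it holds, $T\FF$ has a section $V$ vanishing at one point at most, with a local index in $\pi_{n-1}(S^{n-2})\cong\Z/2$. The index of the pair $(Y,V)$ is its image by the fiber inclusion of $S^{n-2}\to V_{n,2}\to S^{n-1}$.

This homomorphism is injective. Indeed, the connecting map $\pi_n(S^{n-1})\to\pi_{n-1}(S^{n-2})$ is given by composition with a map of degree $0$ or $2$, and so it vanishes. Hence $T\FF$ has a nowhere zero section just when $e(T\FF)=0$ and the index of Section~\ref{ss: pairs} is zero. This is the stated table.
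\end{proof}

\begin{proof}[Proof of Corollary~\ref{c: three}]
In~(\ref{i: tori}), the condition gives $K_V=K$, and so it is sufficient. Conversely, take $V$ as in Theorem~\ref{t: equivalences}~(\ref{i: c}), and let $L\subset K$ be a compact leaf, necessarily a torus. Any closed orbit in $L$ is adapted. If there is none, then $V|_L$ is transverse to the fibers of a fibration of $L$ over a circle. In that case, all essential simple loops in $L$ have winding number zero, and one of them is adapted.

In~(\ref{i: minimal}), we have $K=M$, and so $e(T\FF)=0$ is necessary. If it holds, take a nowhere zero $V\in\fX(\FF)$. By Theorem~\ref{t: main}, it suffices that $V$ has an adapted loop or no closed orbit. Under the first hypothesis, Section~\ref{ss: winding} and Lemma~\ref{l: band} give an adapted loop. Under the second one, any closed orbit is either adapted or has trivial holonomy, and Lemma~\ref{l: band} applies in the latter case.
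\end{proof}

\subsection{Examples}

\begin{ex}
A compact leaf with non-abelian holonomy lies in $K$. If its Euler characteristic is not zero, then $\FF$ has no simple foliated flow. Such leaves occur in every odd dimension $n\ge3$. For example, suspend over a closed surface of genus two an action on $S^1$ generated by two diffeomorphisms with non-commuting germs at a common fixed point, and multiply by copies of $S^2$.
\end{ex}

\begin{ex}\label{ex: Reeb}
Let $\FF$ be a smooth Reeb foliation of $S^3$, with torus leaf $L$. On each side of $L$, the holonomy is generated by a contraction $h_\pm$ of a half-line, infinitely tangent to the identity. So $L\subset K$, and no foliated flow is transversely simple. We claim that $\FF$ has a simple foliated flow if and only if both $h_+$ and $h_-$ are time-one maps of smooth vector fields near $0$.

The transverse fields on a Reeb component correspond to the germs of smooth fields invariant by its contraction. Such a germ is flat at $0$, since the contraction is infinitely tangent to the identity, and so the transverse field extends by zero to $S^3$. If it is not zero, then it has no interior zeros by Proposition~\ref{p: frontier}, and the contraction belongs to its flow.

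Thus, if both contractions are time-one maps, then $K=L$. An irrational linear field on $L$ then verifies Theorem~\ref{t: equivalences}~(\ref{i: c}). Otherwise, $K$ contains a Reeb component. Every nowhere zero leafwise field on it has a closed orbit in $L$ \cite[Section~4]{PPP}, which is not simple because the linear holonomy is trivial.

The second case does occur, by an example of Sergeraert \cite{Sergeraert}, although $T\FF$ is a trivial bundle. Hence the criterion for $n\ge4$ fails for $n=3$, and the existence of a simple foliated flow is not a topological invariant of $\FF$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{ALKL} J.A. \'Alvarez L\'opez, Y.A. Kordyukov and E. Leichtnam, \emph{Simple foliated flows}, Tohoku Math. J. (2) \textbf{74} (2022), 53--81; arXiv:1906.06753.

\bibitem{ALKL-trace} J.A. \'Alvarez L\'opez, Y.A. Kordyukov and E. Leichtnam, \emph{A trace formula for foliated flows}, arXiv:2402.06671.

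\bibitem{AD} M.F. Atiyah and J.L. Dupont, \emph{Vector fields with finite singularities}, Acta Math. \textbf{128} (1972), 1--40.

\bibitem{BR} E. Buckminster and A. Rosevear, \emph{Foliations forcing closed orbits}, arXiv:2610.10558.

\bibitem{CC} A. Candel and L. Conlon, \emph{Foliations I}, Grad. Stud. Math., vol.~23, Amer. Math. Soc., 2000.

\bibitem{Deninger} C. Deninger, \emph{Some analogies between number theory and dynamical systems on foliated spaces}, Doc. Math., Extra Vol. ICM I (1998), 163--186.

\bibitem{ET} Y.M. Eliashberg and W.P. Thurston, \emph{Confoliations}, Univ. Lecture Ser., vol.~13, Amer. Math. Soc., 1998.

\bibitem{KR} W.H. Kazez and R. Roberts, \emph{$C^0$ approximations of foliations}, Geom. Topol. \textbf{21} (2017), 3601--3657.

\bibitem{KMNT} J. Kim, M. Morishita, T. Noda and Y. Terashima, \emph{On $3$-dimensional foliated dynamical systems and Hilbert type reciprocity law}, arXiv:1906.02424.

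\bibitem{Kopell} N. Kopell, \emph{Commuting diffeomorphisms}, Global Analysis, Proc. Sympos. Pure Math., vol.~14, Amer. Math. Soc., 1970, 165--184.

\bibitem{Massey} W.S. Massey, \emph{On the Stiefel--Whitney classes of a manifold II}, Proc. Amer. Math. Soc. \textbf{13} (1962), 938--942.

\bibitem{PM} J. Palis and W. de Melo, \emph{Geometric theory of dynamical systems}, Springer, 1982.

\bibitem{PPP} D. Peralta-Salas, \'A. del Pino and F. Presas, \emph{Foliated vector fields without periodic orbits}, Israel J. Math. \textbf{214} (2016), 443--462; numbering as in arXiv:1412.0123.

\bibitem{Sergeraert} F. Sergeraert, \emph{Feuilletages et diff\'eomorphismes infiniment tangents \`a l'identit\'e}, Invent. Math. \textbf{39} (1977), 253--275.

\bibitem{Sternberg} S. Sternberg, \emph{Local $C^n$ transformations of the real line}, Duke Math. J. \textbf{24} (1957), 97--102.

\bibitem{Thomas} E. Thomas, \emph{Vector fields on manifolds}, Bull. Amer. Math. Soc. \textbf{75} (1969), 643--683.

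\bibitem{Wilson} F.W. Wilson, \emph{On the minimal sets of non-singular vector fields}, Ann. of Math. (2) \textbf{84} (1966), 529--536.

\end{thebibliography}

\end{document}
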